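\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bM}{\bar M}
\newcommand{\bR}{\bar R}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Contact hypersurfaces in Hermitian symmetric spaces]
{The classification of contact hypersurfaces in Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all contact hypersurfaces in all Hermitian symmetric spaces of complex dimension at least three. Nothing is assumed about the rank, type or irreducibility of the space, or about the mean curvature or completeness of the hypersurface. The contact hypersurfaces with constant mean curvature are open parts of homogeneous ones, which we list. Contact hypersurfaces with nonconstant mean curvature exist precisely in certain products of a complex projective space with a space of noncompact type, and they are described by one explicit equation.
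\end{abstract}

\maketitle

\footnotetext{2020 \textit{Mathematics Subject Classification}: Primary 53C40. Secondary 53C35, 53C55, 53D15.\\
\textit{Key words}: Contact hypersurfaces, Hermitian symmetric spaces, real forms, Jordan triple systems}

\section{Introduction}

A one-form $\eta$ on a manifold of dimension $2n-1$ is a contact form if $\eta\wedge(d\eta)^{n-1}$ has no zeros. An oriented real hypersurface $M$ of a K\"ahler manifold $(\bM,J,g)$ of complex dimension $n$ carries a natural candidate, namely $\eta=g(\cdot,\xi)$, where $N$ is the unit normal and $\xi=-JN$ is the Reeb vector field. Following Okumura \cite{O66}, one calls $M$ a \emph{contact hypersurface} if
\[
d\eta(X,Y)=2\rho\, g(JX,Y)\qquad (X,Y\in TM)
\]
for some function $\rho$ without zeros.

The simplest examples are the round spheres in $\C^n$ and the tubes around $\R^n\subset\C^n$. The second example extends to curved spaces. A \emph{real form} of a Hermitian symmetric space is a connected, complete, totally geodesic, totally real submanifold of half the dimension. The following real forms $P\subset\bM$ have rank one (see \cite{Le79}):
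\begin{equation}\label{table}
\begin{array}{l|l|l}
\text{compact type}&\text{noncompact type}&\\ \hline
\R P^k\subset\C P^k&\R H^k\subset\C H^k&k\ge1\\
S^k\subset Q^k&\R H^k\subset Q^{k*}&k\ge2\\
\C P^k\subset\C P^k\times\C P^k&\C H^k\subset\C H^k\times\C H^k&k\ge2\\
\mathbb HP^k\subset SU_{2k+2}/S(U_2U_{2k})&\mathbb HH^k\subset SU_{2,2k}/S(U_2U_{2k})&k\ge2\\
\mathbb OP^2\subset E_6/Spin_{10}U_1&\mathbb OH^2\subset E_6^{-14}/Spin_{10}U_1&
\end{array}
\end{equation}
Here $Q^k$ is the complex quadric and $Q^{k*}$ is its noncompact dual. In the third row the two factors are isometric and $P=\{(z,\bar z)\}$. In every case all normal vectors of $P$ have the same holomorphic sectional curvature. We call the pair \emph{normalized} if this curvature is $\pm2$.

The contact hypersurfaces of complex space forms with $n\ge3$ have long been known \cite{O66,YK83,V87}. Berndt and Suh \cite{BS15} developed a general theory and classified those with constant mean curvature in $Q^n$ and $Q^{n*}$. The assumption on the mean curvature was removed for $Q^n$ by Loo \cite{Loo}; for $Q^{n*}$ see \cite[Section 7.8]{BS22}. The complex two-plane Grassmannians were treated by Suh \cite{S06}, and their duals by Berndt, Lee and Suh \cite{BLS13} and by Lee and Loo \cite{LL}. The monograph \cite{BS22} gives an overview. These classifications deal with individual families of rank at most two and use explicit formulas for their curvature tensors. Klein and Suh \cite{KS} regarded a classification in general Hermitian symmetric spaces as out of reach.

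We give that classification here. By a Hermitian symmetric space we mean any simply connected symmetric K\"ahler manifold. Euclidean, compact and noncompact factors may occur together, each with its own scale.

A unit tangent vector $v$ will be called \emph{maximal} if $Jv$ is an eigenvector of $\bR(\cdot,v)v$ and $\bR(Jv,v)$ is invertible, where $\bR$ is the curvature tensor. In every space of compact or noncompact type these vectors form exactly one orbit of the group of holomorphic isometries. In $Q^n$ and $Q^{n*}$ they are the $\mathcal A$-principal unit vectors of \cite{BS15}.

\begin{thm}\label{thmA}
Let $\bM$ be a Hermitian symmetric space of complex dimension $n\ge3$. A connected orientable real hypersurface of $\bM$ with constant mean curvature is contact if and only if, after multiplying the metric by a constant, it is an open part of one of the following homogeneous hypersurfaces:
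\begin{itemize}
\item[(i)] a geodesic hypersphere in $\C^n$, $\C P^n$ or $\C H^n$;
\item[(ii)] a tube around a real form $\R^n\subset\C^n$;
\item[(iii)] a tube of radius $r$ around $P$, where $P\subset\bM$ is a normalized pair from \eqref{table}, with $0<r<\frac{\pi}{2\sqrt2}$ for compact type and $r>0$ for noncompact type;
\item[(iv)] a tube around a totally geodesic complex hypersurface $\C H^{n-1}\subset\C H^n$ or $Q^{(n-1)*}\subset Q^{n*}$;
\item[(v)] a horosphere with maximal unit normal vectors in an arbitrary Hermitian symmetric space of noncompact type.
\end{itemize}
\end{thm}

\begin{thm}\label{thmB}
Let $\bM$ be a Hermitian symmetric space of complex dimension $n\ge3$. A connected orientable real hypersurface $M$ of $\bM$ is contact and has nonconstant mean curvature if and only if, after multiplying the metric by a constant, the following hold:
\begin{itemize}
\item[(i)] $\bM=\C P^m\times\bM_-$, where $m\ge1$, $\C P^m$ has holomorphic sectional curvature $4$, and $P\subset\bM_-$ is a normalized pair of noncompact type from \eqref{table};
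\item[(ii)] for some $o\in\C P^m$, $M$ is an open part of the complete hypersurface
\[
\cX=\big\{(x,y)\in\C P^m\times\bM_- :\ \cosh\big(\sqrt2\,d(y,P)\big)=\sqrt2\,\cos d(x,o)\big\}.
\]
\end{itemize}
\end{thm}

Since all spaces in \eqref{table} have rank at most two, we can read off the following.

\begin{cor}
Let $\bM$ be a Hermitian symmetric space of complex dimension $n\ge3$.
\begin{itemize}
\item[(i)] If $\bM$ has nonnegative or nonpositive sectional curvature, in particular if it is irreducible, then every connected contact hypersurface is an open part of a homogeneous one.
\item[(ii)] If $\bM$ is of compact type and has rank at least three, then it contains no contact hypersurface, not even locally.
\item[(iii)] If $\bM$ is of noncompact type and has rank at least three, then it contains exactly one connected complete contact hypersurface up to congruence.
\end{itemize}
\end{cor}

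We claim no novelty for the homogeneous examples. To our recollection, Berndt and Suh have suggested the list for the irreducible compact spaces, including the tubes around $\mathbb OP^2$, as the expected answer. The horospheres in (v) are level sets of K\"ahler potentials with gradient of constant length, as studied by Kai and Ohsawa \cite{KO07}. What is new, to our knowledge, is the completeness of the list and the family $\cX$. The restriction $n\ge3$ is needed, because for $n=2$ tubes around general complex curves in $\C^2$ are contact \cite{BS15}.

Section \ref{general} derives structure equations that hold in every Hermitian symmetric space. The main step is to write the curvature as a Jordan triple product and to differentiate the Codazzi equation repeatedly along the Reeb flow. Theorem \ref{thmA} is proved in Section \ref{cmc} and Theorem \ref{thmB} in Section \ref{noncmc}.

\section{Contact hypersurfaces in Hermitian symmetric spaces}\label{general}

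Write $\bM=\bM_0\times\bM_+\times\bM_-$, with factors of Euclidean, compact and noncompact type. We use the convention $\bR(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$ and define the parallel tensor
\[
\{X,Y,Z\}=D(X,Y)Z=\tfrac12\big(\bR(X,Y)Z-J\bR(JX,Y)Z\big).
\]
By the K\"ahler curvature identities it is symmetric and complex linear in $X,Z$, it is antilinear in $Y$, and
\begin{equation}\label{triple}
\bR(X,Y)Z=\{X,Y,Z\}-\{Y,X,Z\},\qquad g(\{X,Y,Z\},T)=g(Z,\{Y,X,T\}).
\end{equation}
For a tangent vector $v$ we put
\[
D_vX=\{v,v,X\},\qquad A_vX=\{v,X,v\},\qquad h(v)=g(D_vv,v).
\]
Both operators are self-adjoint, $D_v$ commutes with $J$, and $A_v$ anticommutes with $J$. We have $D_{Jv}=D_v$, $A_{Jv}=-A_v$ and $\bR(Jv,v)=2JD_v$. The Jacobi operator $\bR_v=\bR(\cdot,v)v$ equals $D_v-A_v$, and a unit vector $v$ has holomorphic sectional curvature $2h(v)$. On each tangent space the gradient of $h$ at $v$ is $4D_vv$, and the differential of $v\mapsto D_vv$ is $2D_v+A_v$.

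The triple product vanishes on $\bM_0$. It is a positive Hermitian Jordan triple system on $\bM_+$, and the negative of one on $\bM_-$. We need two standard facts, which follow by applying \cite[\S\S2--3]{Lo77} to each factor. The first is the Jordan identity
\begin{equation}\label{jordan}
[D(X,Y),D(Z,T)]=D(\{X,Y,Z\},T)-D(Z,\{Y,X,T\}).
\end{equation}
The second is the spectral theorem together with the Peirce decomposition. Every $v\in T_p\bM$ can be written as
\begin{equation}\label{spectral}
v=v_0+v_1+\dots+v_l,\qquad \{v_j,v_j,v_j\}=d_jv_j,\qquad D(v_i,v_j)=0\quad(i\ne j),
\end{equation}
with distinct real numbers $d_0=0,d_1,\dots,d_l$. The vector $v_0$ is tangent to $\bM_0$ and may vanish. For $j\ge1$ the vector $v_j$ is nonzero, and it is tangent to $\bM_+$ or $\bM_-$ according to the sign of $d_j$. Moreover, $T_p\bM$ is an orthogonal sum of complex subspaces $V_{ij}$, $0\le i\le j\le l$, some of which may be zero, such that
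\begin{equation}\label{peirce}
D_v=\tfrac12(d_i+d_j)\quad\text{and}\quad A_v^2=d_id_j\quad\text{on }V_{ij}.
\end{equation}
Note that $D_vv_j=A_vv_j=d_jv_j$. In particular, the $v_j$ are the components of $v$ in the eigenspaces of $D_v$.

Suppose that $v$ is a unit vector with $D_vv=hv$. If $h=0$, then $v$ is tangent to $\bM_0$. If $h\ne0$, then $v=v_1$. In this case let $V_1(v)$ and $V_0(v)$ be the eigenspaces of $D_v$ for $h/2$ and $0$, and put $U(v)=\{X\perp v: A_vX=hX\}$. By \eqref{peirce}, $T_p\bM$ is the orthogonal sum of the following four spaces, on which the operators act as the indicated scalars:
\begin{equation}\label{eigen}
\begin{array}{c|cccc}
&\R v\oplus U(v)&\R Jv\oplus JU(v)&V_1(v)&V_0(v)\\ \hline
D_v&h&h&h/2&0\\
A_v&h&-h&0&0\\
\bR_v&0&2h&h/2&0
\end{array}
\end{equation}
Such a vector is maximal exactly when $V_0(v)=0$, and then $\bM$ equals $\bM_+$ or $\bM_-$. So the maximal vectors are the unit multiples of the maximal tripotents, on which the isotropy group acts transitively \cite[\S5]{Lo77}. If $v$ is maximal and $U(v)=0$, then $\ker\bR_v=\R v$, and so $\bM$ has rank one.

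\begin{prop}\label{field}
Let $v$ be a unit vector field along a connected submanifold of $\bM$ with $D_vv=hv$ for some function $h$. Then $h$ is constant. If $h\ne0$, then $\bar\nabla_Xv\in\R Jv\oplus JU(v)\oplus V_1(v)$ for all tangent vectors $X$ of the submanifold.
\end{prop}

\begin{proof}
We have $dh(X)=4g(D_vv,\bar\nabla_Xv)=0$. Differentiating $D_vv=hv$ then gives $(2D_v+A_v-h)\bar\nabla_Xv=0$, and \eqref{eigen} applies.
\end{proof}

For the rest of this section $M$ is a connected contact hypersurface of $\bM$ and $n\ge3$. Let $SX=-\bar\nabla_XN$ be the shape operator, $\phi X$ the tangential part of $JX$, and $\cC=\ker\eta$. On any real hypersurface we have $\nabla_X\xi=\phi SX$ and $d\eta(X,Y)=g((S\phi+\phi S)X,Y)$. We recall from \cite[Section 2]{BS15} that $\rho$ is constant and that
\begin{equation}\label{basic}
S\phi+\phi S=2\rho\phi,\qquad S\xi=\alpha\xi,\qquad \tr S=\alpha+2(n-1)\rho
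\end{equation}
for some function $\alpha$. We choose $N$ so that $\rho>0$. The first equation shows that
\begin{equation}\label{kernel}
\text{$S$ cannot vanish on a nonzero complex subspace of $\cC$.}
\end{equation}

Let $B=S-\rho$ on $\cC$. This operator is self-adjoint and anticommutes with $J$. We define $D$ and $A$ on $\cC$ by restricting $D_N$ and $A_N$ and projecting orthogonally onto $\cC$. We also write
\[
D_NN=hN+W,\qquad h=h(N),\quad W\in\cC .
\]
A dot denotes covariant differentiation in the direction $\xi$. Since $\dot N=\alpha JN$, the bundle $\cC$ is parallel along the Reeb flow, and
\begin{equation}\label{dots}
\dot D=0,\qquad \dot A=2\alpha JA,\qquad \dot h=0,\qquad \dot W=\alpha JW .
\end{equation}
The first two equations of the next proposition are, in different notation, due to Berndt and Suh \cite[Section 2]{BS15}.

\begin{prop}\label{codazzi}
We have
\[
\grad\alpha=2W+\dot\alpha\xi,\qquad B^2+D=\rho(\rho-\alpha),\qquad \dot B=J(\alpha B+A).
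\]
\end{prop}

\begin{proof}
Let $X\in\cC$. By \eqref{triple}, $\bR(\xi,X)N=-J(D_N+A_N)X$. The Codazzi equation $(\nabla_\xi S)X-(\nabla_XS)\xi=-\bR(\xi,X)N$ therefore reads
\[
\dot BX=d\alpha(X)\xi+(\alpha-S)JSX+J(D_N+A_N)X .
\]
Its $\xi$-component is $d\alpha(X)=2g(W,X)$. Its $\cC$-component is
\[
\dot B=J\big(B^2+D-\rho(\rho-\alpha)\big)+J(\alpha B+A).
\]
The first summand commutes with $J$, while $\dot B$ and the second summand anticommute with $J$. So the first summand vanishes.
\end{proof}

For the complex quadric, the vanishing of $\dot\alpha$ is a step in Loo's proof \cite{Loo}. The following argument is different and works in every Hermitian symmetric space.

\begin{prop}\label{reeb}
We have $\dot\alpha=0$, $AB=BA$ and $A^2=\alpha AB$.
\end{prop}

\begin{proof}
Differentiating $B^2+D=\rho(\rho-\alpha)$ along $\xi$ gives $J(AB-BA)=-\rho\dot\alpha$, that is,
\begin{equation}\label{first}
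AB-BA=\rho\dot\alpha J .
\end{equation}
By \eqref{dots} and Proposition \ref{codazzi}, the derivatives of $AB$, $BA$ and $A^2$ along $\xi$ are $J(\alpha AB-A^2)$, $J(A^2-\alpha BA)$ and $0$. Put $\Sigma=AB+BA$. Then $\dot\Sigma=-\rho\alpha\dot\alpha$, and differentiating \eqref{first} twice yields
\begin{equation}\label{second}
\alpha\Sigma-2A^2=\rho\ddot\alpha,\qquad \dot\alpha\,\Sigma=\rho(\dddot\alpha+\alpha^2\dot\alpha).
\end{equation}
By \eqref{first} and \eqref{second} it suffices to prove $\dot\alpha=0$.

Consider a point where $\dot\alpha\ne0$. By \eqref{second}, $\Sigma=2a$ and $A^2=q$ are real scalars there. By \eqref{first}, $AB=a+bJ$ and $BA=a-bJ$ with $b\ne0$. Hence $qB^2=(BA)(AB)=a^2+b^2>0$. So $q>0$ and $B^2$ is a scalar, and consequently $D=\kappa$ is a scalar.

We claim that $W=0$ at this point. Suppose not, and decompose $v=N$ as in \eqref{spectral}. Then $W=\sum_j(d_j-h)v_j$, so that $A_NW=D_NW$. It follows that $AW=\kappa W$ and $\kappa^2=q>0$. It also follows that the complex plane $\Pi=\C N\oplus\C W$ is invariant under $D_N$ and $A_N$. In particular, $\Pi$ contains every $v_j$.

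The invariant subspace $\Pi^\perp\subset\cC$ is nonzero because $n\ge3$, and on it $D_N=\kappa$ and $A_N^2=\kappa^2$. By \eqref{peirce} there are indices with $d_i+d_j=2\kappa$ and $d_id_j=\kappa^2$. Thus $d_j=\kappa\ne0$, and $v_j$ is a nonzero vector in $\Pi$ with $D_Nv_j=\kappa v_j$. But in the unitary basis $N$, $W/|W|$ of $\Pi$, the operator $D_N-\kappa$ has the invertible matrix
\[
\begin{pmatrix}h-\kappa&|W|\\ |W|&0\end{pmatrix}.
\]
This contradiction proves the claim.

On the open set $\{\dot\alpha\ne0\}$ we now have $d\alpha=\dot\alpha\eta$. Taking the exterior derivative gives $\dot\alpha\,d\eta=0$ on $\cC$. Since $\rho\ne0$, this open set is empty.
\end{proof}

Next we use the symmetry of the Hessian of $\alpha$, as is done in \cite{BS15,Loo}.

\begin{prop}\label{W}
We have $\grad\alpha=2W$ and
\[
SJW=\alpha JW,\qquad SW=(2\rho-\alpha)W,\qquad DW=\alpha(\rho-\alpha)W .
\]
The function $h-(2\rho-\alpha)^2$ is constant on $M$.
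\end{prop}

\begin{proof}
The formula for $\grad\alpha$ follows from Propositions \ref{codazzi} and \ref{reeb}. For $X\in\cC$ it gives
\[
\alpha g(JW,X)=g(\nabla_\xi W,X)=g(\nabla_XW,\xi)=-g(W,JSX)=g(SJW,X).
\]
So $SJW=\alpha JW$, and \eqref{basic} gives the formula for $SW$. Thus $BW=(\rho-\alpha)W$, and Proposition \ref{codazzi} gives the formula for $DW$. Finally, for all $X\in TM$,
\[
dh(X)=-4g(D_NN,SX)=-4g(SW,X)=-2(2\rho-\alpha)\,d\alpha(X).\qedhere
\]
\end{proof}

In particular, $M$ has constant mean curvature if and only if the open set $\Omega=\{W\ne0\}$ is empty. On $\Omega$ the normal vector has a very special form.

\begin{prop}\label{Omega}
On $\Omega$ we have $N=\sqrt s\,E_++\sqrt{1-s}\,E_-$ with a smooth function $0<s<1$ and smooth unit vector fields $E_\pm$ tangent to $\bM_\pm$. They satisfy
\[
\alpha=\rho(1-s),\qquad D_{E_+}E_+=2\rho^2E_+,\qquad D_{E_-}E_-=-\rho^2E_- ,
\]
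and $W$ is a real linear combination of $E_+$ and $E_-$.
\end{prop}

\begin{proof}
We work on a connected component of $\Omega$. By Proposition \ref{W}, the real plane with orthonormal basis $N$, $W/|W|$ is invariant under $D_N$, which acts on it by the matrix
\[
\begin{pmatrix}h&|W|\\ |W|&\alpha(\rho-\alpha)\end{pmatrix}.
\]
Its eigenvalues $\delta_1,\delta_2$ are distinct and $N$ is not an eigenvector. So $N=N_1+N_2$ with smooth nonzero eigenvectors $N_1,N_2$. These are the nonzero terms of \eqref{spectral}, and hence $\{N_i,N_i,N_i\}=\delta_iN_i$. By Proposition \ref{field} the numbers $k_i=\delta_i/|N_i|^2$ are constant.

Put $s=|N_1|^2$. Then $h=k_1s^2+k_2(1-s)^2$, and the trace of the matrix is $h+\alpha(\rho-\alpha)=k_1s+k_2(1-s)$. Therefore
\begin{align}
\alpha(\rho-\alpha)&=(k_1+k_2)s(1-s),\label{conic}\\
h-(2\rho-\alpha)^2&=3\rho\alpha+(k_1-k_2)s+k_2-4\rho^2.\label{line}
\end{align}
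The left side of \eqref{line} is constant. Hence $\alpha=\ell(s)$ for an affine function $\ell$ with slope $(k_2-k_1)/(3\rho)$. As $d\alpha\ne0$, the slope is nonzero and $s$ takes infinitely many values. So \eqref{conic} is an identity between polynomials in $s$, and it shows that $\{\ell(0),\ell(1)\}=\{0,\rho\}$.

After interchanging $N_1$ and $N_2$ if necessary, we have $\alpha=\rho(1-s)$. Then $k_1+k_2=\rho^2$ and $k_1-k_2=3\rho^2$, that is, $k_1=2\rho^2$ and $k_2=-\rho^2$. These signs show that $N_1$ is tangent to $\bM_+$ and $N_2$ is tangent to $\bM_-$.
\end{proof}

The last result of this section reduces the classification to a local problem.

\begin{prop}\label{analytic}
The hypersurface $M$ is real analytic. If a nonempty open subset of $M$ lies in a closed embedded real analytic hypersurface $M'$ of $\bM$, then $M$ is an open part of $M'$.
\end{prop}

\begin{proof}
Outside the closure of $\Omega$ the mean curvature is locally constant. On the closure of $\Omega$ we have $\alpha\le\rho$ by Proposition \ref{Omega}, so $\alpha<2\rho$ on a neighbourhood of it. There \eqref{basic} and Proposition \ref{W} give
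\[
\tr S=2n\rho-\sqrt{h(N)-C},
\]
where $C$ is a constant and the radicand is positive. In both cases $M$, written locally as a graph in analytic coordinates, is a smooth solution of an analytic quasilinear elliptic equation. Such solutions are analytic \cite{M58}. It follows that the set of points of $M$ which have a neighbourhood in $M'$ is closed as well as open.
\end{proof}

\section{Contact hypersurfaces with constant mean curvature}\label{cmc}

We begin with the real forms in \eqref{table} and the tubes around them. In the first two propositions we allow every complex dimension $n\ge1$, since this is needed in Section \ref{noncmc}. A geodesic counts as a space of rank one.

\begin{prop}\label{realforms}
Let $P$ be a real form of rank one in a Hermitian symmetric space $\bM$ without Euclidean factor. Then $P\subset\bM$ is homothetic to a pair in \eqref{table}. The holomorphic isometries preserving $P$ act transitively on its unit normal bundle. Every unit normal vector $v$ at $p\in P$ is maximal, and
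\[
T_pP=\R Jv\oplus U(v)\oplus L,\qquad\text{where }V_1(v)=L\oplus JL .
\]
\end{prop}

\begin{proof}
Put $\fm=T_pP$. The geodesic symmetries at points of $P$ are holomorphic isometries preserving $P$. So are the isometries fixing $p$ with differential $\exp\bR(X,Y)$, $X,Y\in\fm$. The latter generate the restricted holonomy group of $P$, which for $n\ge2$ is transitive on the unit sphere of $\fm$ because $P$ has rank one. This proves transitivity on the unit tangent bundle of $P$, and hence on the unit normal bundle.

For $X,Y,Z,T\in\fm$ we have $\bR(X,Y)Z\in\fm$ and $g(\bR(JX,Y)Z,T)=g(J\bR(Z,T)X,Y)=0$. So $\fm$ is closed under the triple product. The function $h$ is constant on the unit sphere of $\fm$, and therefore
\begin{equation}\label{cube}
\{w,w,w\}=h\,g(w,w)\,w\qquad(w\in\fm)
\end{equation}
with a constant $h$. It is nonzero since there is no Euclidean factor.

Let $w\in\fm$ be a unit vector. Differentiating \eqref{cube} and using \eqref{eigen}, we get $\fm\ominus\R w\subset JU(w)\oplus V_1(w)$. Now $\fm$ is $D_w$-invariant and $\fm\oplus J\fm=T_p\bM$. Hence $V_0(w)=0$ and $\fm=\R w\oplus JU(w)\oplus L$ with $V_1(w)=L\oplus JL$. For $v=Jw$ we have $U(v)=JU(w)$ and $V_i(v)=V_i(w)$. This proves the statements about normal vectors.

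Polarizing \eqref{cube} and using \eqref{triple}, we find for $X,Y,Z\in\fm$ that
\[
3\{X,Y,Z\}=\bR(X,Y)Z+\bR(Z,Y)X+h\big(g(X,Y)Z+g(Y,Z)X+g(Z,X)Y\big).
\]
Thus $h$ and the curvature tensor of $P$ determine the triple product on $\fm$, and hence on $\fm\oplus J\fm$. They therefore determine the pair $P\subset\bM$ up to holomorphic isometry.

By \eqref{eigen}, the eigenvalues of $\bR_w$ on $\fm\ominus\R w$ belong to $\{h/2,2h\}$. The classification of symmetric spaces of rank one leaves three possibilities. First, $P$ is a geodesic or has constant curvature $h/2$. Second, $P$ has constant curvature $2h$. Third, $P$ is locally a projective or hyperbolic space over $\C$, $\mathbb H$ or $\mathbb O$ with extreme curvatures $h/2$ and $2h$. After scaling, these are realized by the first row, the second row and the last three rows of \eqref{table}, respectively. By uniqueness there are no other pairs.
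\end{proof}

We use the focal set argument of \cite[Section 3]{BS15} in the following form; see \cite[Chapter 8]{BCO03} for the background. Let $M$ be a hypersurface such that $TM$ is an orthogonal sum of subbundles, on each of which $S=\lambda$ and $\bR_N=\mu$ with constants $\lambda,\mu$. To each subbundle we attach the solution of
\[
y''+\mu y=0,\qquad y(0)=1,\quad y'(0)=-\lambda .
\]
Put $\gamma_p(t)=\exp(tN_p)$ and $F(p)=\gamma_p(r)$. For $X$ in the subbundle, the Jacobi field along $\gamma_p$ with initial values $X$ and $-SX$ is $y(t)X(t)$, where $X(t)$ is parallel. In particular, $dF(X)=y(r)X(r)$.

Assume that $y(r)y'(r)=0$ for each subbundle. Then $F$ has constant rank, so it is locally a submersion onto a submanifold $P$. The space $T_{F(p)}P$ is the parallel translate of the sum of the subbundles with $y'(r)=0$. Since $y(r)$ and $y'(r)$ never both vanish, $p\mapsto\gamma_p'(r)$ is an immersion into the unit normal bundle of $P$, and so it is an open map. The shape operator of $P$ for $\gamma_p'(r)$ has the eigenvalues $-y'(r)/y(r)=0$. Hence $P$ is totally geodesic, and $M$ lies locally in the tube of radius $r$ around $P$.

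\begin{prop}\label{tubes}
Let $h\ne0$ and $\rho>0$ be constants with $\rho^2+h/2>0$. Put $\beta=\sqrt{\rho^2+h/2}$ and $c=\sqrt{2|h|}$. Define $r>0$ by $2\rho=c\cot(cr)$ and $cr<\pi/2$ if $h>0$, and by $2\rho=c\coth(cr)$ if $h<0$.

Let $M$ be a real hypersurface of a Hermitian symmetric space whose unit normal $N$ is maximal with $h(N)=h$. Suppose that $V_1(N)=L\oplus JL$ and that the shape operator is given by
\begin{equation}\label{shape}
\begin{array}{c|ccccc}
&\R\xi&U(N)&L&JU(N)&JL\\ \hline
S&-h/\rho&0&\rho-\beta&2\rho&\rho+\beta
\end{array}
\end{equation}
Then $F$ is locally a submersion onto an open part of a real form $P$ from \eqref{table}, and the geodesics $\gamma_p$ meet $P$ perpendicularly at time $r$.

Conversely, let $P$ be a real form from \eqref{table} whose normal vectors have holomorphic sectional curvature $2h$. Then the tube of radius $r$ around $P$ is a closed homogeneous contact hypersurface, and its shape operator for the inward normal is \eqref{shape}.
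\end{prop}

\begin{proof}
For $h>0$ the pairs $(\mu,\lambda)$ for the five columns of \eqref{shape} are
\[
(c^2,-c\tan cr),\quad(0,0),\quad\big(\tfrac{c^2}4,-\tfrac c2\tan\tfrac{cr}2\big),\quad
(c^2,c\cot cr),\quad\big(\tfrac{c^2}4,\tfrac c2\cot\tfrac{cr}2\big).
\]
For $h<0$ they are
\[
(-c^2,c\tanh cr),\quad(0,0),\quad\big(-\tfrac{c^2}4,\tfrac c2\tanh\tfrac{cr}2\big),\quad
(-c^2,c\coth cr),\quad\big(-\tfrac{c^2}4,\tfrac c2\coth\tfrac{cr}2\big).
\]
In both cases $y'(r)=0$ for the first three pairs and $y(r)=0$ for the last two. So the focal submanifold is totally geodesic, and its tangent space is the parallel translate of $\R\xi\oplus U(N)\oplus L$. This space is totally real of dimension $n$, so the focal submanifold extends to a real form $P$. The Jacobi operator $\bR_\xi=D_N+A_N$ equals $2h$ on $U(N)$ and $h/2$ on $L$. Hence $P$ has rank one, and Proposition \ref{realforms} applies.

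For the converse we use the decomposition of $T_pP$ in Proposition \ref{realforms}. The same Jacobi fields, read from $P$ outwards, show that the tube is a hypersurface with shape operator \eqref{shape}. Hence $S\phi+\phi S=2\rho\phi$. The tube is an orbit of the closed group of holomorphic isometries preserving $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $M$ be a contact hypersurface with constant mean curvature. Then $W=0$, so $D_NN=hN$, and $h$ and $\alpha$ are constant.

If $h=0$, then $N$ and the image of $S$ are tangent to $\bM_0$. Thus $S$ vanishes on the tangent spaces of $\bM_+\times\bM_-$, and $\bM=\C^n$ by \eqref{kernel}. If $h\ne0$, write $U,V_1,V_0$ for $U(N),V_1(N),V_0(N)$. By Proposition \ref{field} and self-adjointness, $S$ vanishes on $U\oplus V_0$. So $V_0=0$ by \eqref{kernel}, and $N$ is maximal.

If $h=0$ or $U=0$, then $\bM$ is a complex space form. Here $D=h/2$, so the principal curvatures are constant by Proposition \ref{codazzi}. A connected hypersurface of a complex space form with constant principal curvatures and $S\xi=\alpha\xi$ is an open part of a complete homogeneous one \cite{Se38,K86,B89}, and the latter is contact if $M$ is. By \cite{O66,YK83,V87} the complete contact hypersurfaces of complex space forms with $n\ge3$ are precisely the geodesic hyperspheres, the tubes around $\R^n$, $\R P^n$, $\R H^n$ and $\C H^{n-1}$, and the horospheres of $\C H^n$. All of them appear in the theorem.

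From now on $h\ne0$ and $U\ne0$. On $U$ we have $A=h$ and $B=-\rho$, so Proposition \ref{reeb} gives
\[
\alpha=-h/\rho .
\]
By \eqref{basic}, $S=2\rho$ on $JU$. Hence $V_1$ is invariant under $S$, and Proposition \ref{codazzi} gives
\begin{equation}\label{B2}
B^2=\rho^2+h/2\quad\text{on }V_1 .
\end{equation}
By Proposition \ref{analytic} it suffices to identify an open subset of $M$. There are three cases.

\smallskip
\emph{Case 1: $\rho^2+h/2>0$.} Let $L$ be the negative eigenspace of $B$ on $V_1$. Then $JL$ is the positive eigenspace, and $S$ has the form \eqref{shape}. Proposition \ref{tubes} shows that we are in case (iii). For a normalized pair $c=\sqrt2$, which gives the stated range of radii.

\smallskip
\emph{Case 2: $\rho^2+h/2=0$.} Now $\bM$ is of noncompact type, $\alpha=2\rho$, and $S=\rho$ on $V_1$. By \eqref{eigen} this means $S=(-\bR_N)^{1/2}$ on $TM$. All the functions $y$ are then of the form $e^{-\lambda t}$ with $\lambda\ge0$. So any two of the rays $\gamma_p|_{[0,\infty)}$ stay at bounded distance, and they all define the same point at infinity. Hence $-N$ is the restriction of the gradient of a Busemann function, and $M$ lies in one of its level sets. This is case (v).

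\smallskip
\emph{Case 3: $\rho^2+h/2<0$.} By \eqref{B2} we have $V_1=0$, so $\cC=U\oplus JU$. With $c=\sqrt{-2h}$ we can write $2\rho=c\tanh(cr)$ and $\alpha=c\coth(cr)$ for some $r>0$. Then $y(r)=0$ for $\R\xi$, and $y'(r)=0$ for $U$ and $JU$. So $M$ lies locally in a tube around a totally geodesic complex hypersurface $P$, whose tangent space is a parallel translate of $\cC$. In particular, $\cC$ is closed under the triple product.

For $X,Y,Z\in\cC$, \eqref{triple} gives $g(\{X,N,Y\},Z)=g(\{X,Z,Y\},N)=0$. The components of $\{X,N,Y\}$ along $N$ and $JN$ are $g(Y,A_NX)$ and $g(Y,JA_NX)$. Therefore
\[
\{X,N,Y\}=h\,g(X,Y)N\qquad(X,Y\in U).
\]
Choose a unitary basis consisting of $N$ and an orthonormal basis of $U$. Together with $D_N=h$, the last formula expresses all the operators $D(X,N)$, $X\in T_p\bM$, in terms of $h$ alone. By \eqref{jordan},
\[
D(Z,A_NX)=D(\{X,N,Z\},N)-[D(X,N),D(Z,N)]
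\]
for all $X,Z\in T_p\bM$. As $A_N$ is invertible, $n$ and $h$ determine the whole triple product in this basis. So they determine the pair $P\subset\bM$ up to holomorphic isometry.

By \cite[Theorem 1.2 and its proof]{BS15}, the tubes around $Q^{(n-1)*}\subset Q^{n*}$ are contact hypersurfaces with constant mean curvature, $h=-1$ and $\rho=\frac1{\sqrt2}\tanh(\sqrt2r)$. They fall under Case 3. Hence $P\subset\bM$ is homothetic to $Q^{(n-1)*}\subset Q^{n*}$, and we are in case (iv).

\smallskip
It remains to see that all the listed hypersurfaces are contact. For (i), (ii) and (iv) this is part of the results just quoted, and for (iii) it is Proposition \ref{tubes}. A horosphere in a symmetric space of noncompact type is homogeneous. Its shape operator is given by the stable Jacobi fields, and so it equals $(-\bR_N)^{1/2}$ for the inward normal. If $N$ is maximal, \eqref{eigen} gives $S\phi+\phi S=\sqrt{-2h}\,\phi$. This settles (v).
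\end{proof}

\section{Contact hypersurfaces with nonconstant mean curvature}\label{noncmc}

We first check that the hypersurfaces in Theorem \ref{thmB} have the stated properties.

\begin{prop}\label{example}
The set $\cX$ is a closed embedded real analytic contact hypersurface with $\rho=1$. At $(x,y)\in\cX$ we have $\tr S=2n-1-\tan^2d(x,o)$. This function is not constant on any nonempty open subset of $\cX$.
\end{prop}

\begin{proof}
Put $r_+=d(x,o)$ and $r_-=d(y,P)$. On $\{r_+<\pi/2\}$ the functions $r_\pm^2$ are analytic, and so is
\[
u=-\log\cos r_++\log\cosh(\sqrt2\,r_-).
\]
The closed set $\cX$ lies in $\{r_+\le\pi/4\}$ and is the level set $u=\log\sqrt2$. Put $a=\tan r_+$ and $b=\sqrt2\tanh(\sqrt2r_-)$. On $\cX$ we have
\[
|\grad u|^2=a^2+b^2=1+\frac1{\cos^2r_+}-\frac2{\cosh^2(\sqrt2r_-)}=1 .
\]
So $\cX$ is an analytic hypersurface with unit normal $N=-\grad u$. Its shape operator is the restriction of $H=\bar\nabla\grad u$.

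The operator $H$ preserves the tangent spaces of both factors. Where $r_+r_-\ne0$, put $E_\pm=-\grad r_\pm$. A geodesic hypersphere of radius $r_+$ in $\C P^m$ has the principal curvature $2\cot 2r_+$ on $JE_+$ and $\cot r_+$ on the complement. Hence
\[
HE_+=(1+a^2)E_+,\qquad HJE_+=(1-a^2)JE_+,
\]
and $H=1$ on the orthogonal complement of $\C E_+$ in the first factor. On the second factor, Proposition \ref{tubes} with $h=-1$ gives
\[
HE_-=(2-b^2)E_-,\qquad HJE_-=b^2JE_-,
\]
and $HJ+JH=b\sqrt2\coth(\sqrt2r_-)J=2J$ on the orthogonal complement of $\C E_-$. Thus $HJ+JH=2J$ where $r_+r_-\ne0$, and by continuity on the whole domain of $u$. For $X,Y$ tangent to $\cX$ we obtain
\[
d\eta(X,Y)=g((HJ+JH)X,Y)=2g(JX,Y).
\]

The points with $r_+r_-\ne0$ are dense in $\cX$. At these points $\xi=-aJE_+-bJE_-$ and $1-a^2=b^2$. So $\alpha=1-a^2$, and \eqref{basic} gives the formula for $\tr S$. At the same points $E_+$ is not normal to $\cX$, so $r_+$ is not locally constant on $\cX$.
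\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
One implication is Proposition \ref{example}. For the other, let $M$ be a contact hypersurface with nonconstant mean curvature, and scale the metric so that $\rho=1$. We work on a small connected open subset of $\Omega\ne\emptyset$ and use the notation of Proposition \ref{Omega}. Thus $\alpha=1-s$, $h(E_+)=2$ and $h(E_-)=-1$.

We first determine the factors of $\bM$ and the shape operator. By Proposition \ref{field}, the image of $S$ lies in the sum of the two spaces $\C E_\pm\oplus JU(E_\pm)\oplus V_1(E_\pm)\subset T\bM_\pm$. Hence $S$ vanishes on $U(E_\pm)$ and on the complex subspace $V_0(E_+)\cap V_0(E_-)$ of $\cC$. The latter is zero by \eqref{kernel}. So $\bM=\bM_+\times\bM_-$, and $E_\pm$ is maximal in $\bM_\pm$.

We have $D_N=sD_{E_+}+(1-s)D_{E_-}$, and $B^2=s-D$ by Proposition \ref{codazzi}. This gives
\[
\begin{array}{c|cccc}
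&U(E_+)&V_1(E_+)&U(E_-)&V_1(E_-)\\ \hline
B^2&-s&0&1&(1+s)/2
\end{array}
\]
Since $B^2\ge0$, we get $U(E_+)=0$. Thus $\bM_+$ has rank one, and it is $\C P^m$ with holomorphic sectional curvature $2h(E_+)=4$. Also $S=1$ on $V_1(E_+)$, and $S=2$ on $JU(E_-)$ by \eqref{basic}.

The vector $W$ is a nonzero multiple of $T=\sqrt{1-s}\,E_+-\sqrt s\,E_-$, and $\xi,JW$ span the same plane as $JE_+,JE_-$. So Proposition \ref{W} gives
\begin{equation}\label{ST}
ST=(1+s)T,\qquad SJE_\pm=(1-s)JE_\pm .
\end{equation}
The remaining summand $V_1(E_-)$ of $TM$ is therefore invariant under $S$. It splits as $L\oplus JL$, with $S=1-\sqrt{(1+s)/2}$ on $L$ and $S=1+\sqrt{(1+s)/2}$ on $JL$.

Put $\cT_\pm=T\bM_\pm\ominus\R E_\pm$. We have shown that $TM=\R T\oplus\cT_+\oplus\cT_-$ is an $S$-invariant decomposition. Moreover, $ds$ vanishes on $\cT_\pm$, because $\grad s=-2W$.

Next we construct the point $o$ and the real form $P$. Define functions $r_+\in(0,\pi/4)$ and $r_->0$ by
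\begin{equation}\label{radii}
\tan r_+=\sqrt s,\qquad \sqrt2\tanh(\sqrt2r_-)=\sqrt{1-s},
\end{equation}
and define maps into $\bM_\pm$ by $F_\pm(p)=\exp_{p_\pm}(r_\pm E_\pm)$ for $p=(p_+,p_-)$. We compute their differentials on the three summands of $TM$.

By \eqref{radii}, $d\sqrt s=(1+s)\,dr_+$ and $d\sqrt{1-s}=(1+s)\,dr_-$. The two components of the equation $\bar\nabla_TN=-(1+s)T$ from \eqref{ST} therefore say that
\[
\bar\nabla_TE_\pm=0,\qquad dr_\pm(T)=-g(T,E_\pm).
\]
Thus, along an integral curve of $T$, the point $p_\pm$ moves on a geodesic tangent to $E_\pm$, and $r_\pm$ decreases by the signed distance travelled in the direction $E_\pm$. Hence $dF_\pm(T)=0$. For $X\in\cT_\mp$ the vectors $X$ and $SX$ have no component along $\bM_\pm$, and so $dF_\pm(X)=0$ as well.

The hypersurface $M$ meets $\bM_+\times\{p_-\}$ and $\{p_+\}\times\bM_-$ transversally. The intersections are hypersurfaces $M_\pm$ of $\bM_\pm$ with tangent bundles $\cT_\pm$ and unit normals $E_\pm$. On them $s$ and $r_\pm$ are locally constant, and their shape operators are the restrictions of $S/\sqrt s$ and $S/\sqrt{1-s}$, respectively.

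The principal curvatures of $M_+$ are $(1-s)/\sqrt s=2\cot2r_+$ on $\R JE_+$ and $1/\sqrt s=\cot r_+$ on $V_1(E_+)$. The Jacobi operator equals $4$ and $1$ on these spaces, so $y(r_+)=0$ for both. Hence $dF_+$ vanishes on $\cT_+$ too, and $F_+$ is a constant $o\in\C P^m$. Since $r_+<\pi/4$, we have $r_+=d(p_+,o)$.

The shape operator of $M_-$ has the form \eqref{shape}, with $h=-1$ and with $\rho'=1/\sqrt{1-s}$ in place of $\rho$. Indeed,
\[
-\frac h{\rho'}=\sqrt{1-s},\qquad \rho'^2+\frac h2=\frac{1+s}{2(1-s)},\qquad 2\rho'=\sqrt2\coth(\sqrt2r_-).
\]
By Proposition \ref{tubes}, the restriction of $F_-$ to $M_-$ is locally a submersion onto an open part of a real form, which gives a normalized pair from \eqref{table}. In particular, $F_-$ has constant rank $\dim_\C\bM_-$.

Fix a point $p$, and let $P$ be the real form obtained from the hypersurface $M_-$ through $p$. By the constant rank theorem, $F_-$ maps a neighbourhood of $p$ onto a submanifold of the same dimension as $P$. This submanifold contains a neighbourhood of $F_-(p)$ in $P$. So, after shrinking the domain, $F_-$ takes its values in $P$. By Proposition \ref{tubes}, all the geodesics $t\mapsto\exp(tE_-)$ then meet $P$ perpendicularly at time $r_-$. As $P$ is complete and totally geodesic in the Hadamard manifold $\bM_-$, it follows that $r_-=d(p_-,P)$.

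Finally, \eqref{radii} gives $\tan^2r_++2\tanh^2(\sqrt2r_-)=1$, which is equivalent to
\[
\cosh(\sqrt2r_-)=\sqrt2\cos r_+ .
\]
So a nonempty open subset of $M$ lies in $\cX$. By Propositions \ref{analytic} and \ref{example}, $M$ is an open part of $\cX$.
\end{proof}

\end{document}
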